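\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}

\begin{document}
\title[The rank version of Schur's theorem]{Asymptotically sharp bounds in the rank version of Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group such that $G/Z(G)$ has rank $r$. Kurdachenko and Shumyatsky bounded the rank of $G'$ in terms of $r$. We determine its largest possible value, to within $O(r^{3/2}\log r)$, as a function of $r$ and of the number $d$ of generators needed for the Sylow subgroups of $G/Z(G)$. For primes that are large relative to $r$ we obtain the bounds $O(dr)$ and $r^2/2+O(r)$. The linear term in the latter is necessary, since the rank of $G'$ can be $r(r+3)/2-2$.
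\end{abstract}
\maketitle

By a classical theorem of Schur, the order of the derived group $G'$ is bounded in terms of the order of $G/Z(G)$. This paper concerns the corresponding statement for ranks. The rank $r(K)$ of a finite group $K$ is the least $r$ such that all subgroups of $K$ are $r$-generated. Kurdachenko and Shumyatsky \cite{ks} proved that if $G$ is finite and $G/Z(G)$ has rank $r$, then $r(G')$ is bounded by a function of $r$, which they did not make explicit. The work of Lubotzky and Mann on Schur multipliers of $p$-groups \cite{lm} yields a bound of order $r^2\log r$, and Wehrfritz \cite{wehr} gave explicit bounds in a wide class of infinite groups. We know of no published bound of smaller order than $r^2\log r$. Related results for the higher terms of the central series appear in \cite{makarenko,ko,cls}.

The answer turns out to depend on the number of generators as well as on the rank. For $1\leq d\leq r$ we say that a finite group has {\it type} $(d,r)$ if its rank is at most $r$ and each of its Sylow subgroups can be generated by $d$ elements. Thus every finite group of rank $r$ has type $(r,r)$. Write $r=qd+s$ with $0\leq s<d$, and put
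$$\beta(d,r)=q\binom d2+\binom s2=\frac{(d-1)r-s(d-s)}{2}.$$

\begin{theorem}\label{main}
Let $G$ be a finite group such that $G/Z(G)$ has type $(d,r)$. Then
$$r(G')\leq\beta(d,r)+24\,r^{3/2}\log_2(4r).$$
Conversely, for every prime $p$ and all $d\leq r$ there is a finite $p$-group $G$ such that $G/Z(G)$ has type $(d,r)$ and $r(G')\geq\beta(d,r)-r$.
\end{theorem}

So the optimal bound is asymptotic to $\beta(d,r)$ whenever $d/(\sqrt r\log r)$ tends to infinity. The exponent $3/2$ cannot be lowered uniformly in $d$. Indeed, let $G$ be the free $d$-generator group of class three and exponent $p\geq5$. Then $G/Z(G)$ has type $(d,r)$ with $r=d(d+1)/2$, and $r(G')\geq(d^3-d)/3$, whereas $\beta(d,r)\leq(d^3-d)/4$.

Theorem \ref{main} leaves open the order of magnitude for small $d$, and the size of the second term when only $r$ is given. Our next result settles both questions at large primes.

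\begin{theorem}\label{second}
There are an absolute constant $C$ and a function $p_0(r)$ with the following property. If $G$ is a finite group such that $G/Z(G)$ has type $(d,r)$, and $p>p_0(r)$, then the Sylow $p$-subgroups of $G'$ have rank at most
$$\min\{Cdr,\ r^2/2+Cr\}.$$
If all prime divisors of $|G/Z(G)|$ exceed $p_0(r)$, the same bound holds for $r(G')$. Conversely, for every $r\geq5$ and every prime $p\geq5$ there is a finite $p$-group $G$ with $r(G/Z(G))\leq r$ and $r(G')=r(r+3)/2-2$.
\end{theorem}

Hence at large primes the optimal bound in terms of $r$ alone is $r^2/2+\Theta(r)$. The examples for Theorem \ref{main} will show that the order $dr$ is also optimal for all $3\leq d\leq r$. We do not know whether the upper bounds of Theorem \ref{second} hold at small primes. Our proof uses Hermitian metrics and a compactness argument, and gives no explicit $p_0(r)$. Nor do we know the best coefficient of the linear term.

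In both proofs we pass to a normal subgroup, or an ideal, whose commutator map is stable in the sense of invariant theory. The classification of finite simple groups is not needed.

All vector spaces below are finite-dimensional. For a finite $p$-group $P$ let $m(P)$ be the rank of its Schur multiplier. It is standard \cite[V.23--25]{huppert} that $G'\cap Z(G)$ is a quotient of the multiplier of $G/Z(G)$, and that the $p$-part of this multiplier embeds in the multiplier of a Sylow $p$-subgroup $P$ of $G/Z(G)$. So if $r(G/Z(G))\leq r$, a Sylow $p$-subgroup of $G'$ has rank at most $r+m(P)$, and
\begin{equation}\label{reduce}
r(G')\leq r+\max_P m(P).
\end{equation}
A suitable quotient $E$ of a covering group of $P$ has an elementary abelian subgroup $Z$ such that
\begin{equation}\label{cover}
Z\leq Z(E)\cap E',\qquad E/Z\cong P,\qquad r(Z)=m(P).
\end{equation}

The main term in Theorem \ref{main} comes from the following lemma.

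\begin{lemma}\label{forms}
Let $M$ be a $d$-generator module of dimension at most $r$ for a group or a Lie algebra, where $d\leq r$. The space of invariant alternating forms on $M$ has dimension at most $\beta(d,r)+r$.
\end{lemma}
\begin{proof}
We may assume that the field is infinite. Let $f(t)$ be the largest dimension of a $t$-generator submodule. For generic $y_1,\dots,y_d\in M$, any $t$ of these elements generate a submodule of dimension $f(t)$. The dimension formula for a sum of two submodules gives $f(t+1)+f(t-1)\leq2f(t)$, so the numbers $\delta_t=f(t)-f(t-1)$ do not increase.

The radical of an invariant form is a submodule. If it contains $y_1,\dots,y_{t-1}$, then requiring it to contain $y_t$ imposes at most $\dim M-f(t-1)$ linear conditions. Thus the dimension in question is at most
$$\sum_{t=1}^d(\dim M-f(t-1))=\sum_{t=1}^d t\delta_t=\sum_{j\geq1}\binom{c_j+1}2,$$
where $c_j$ is the number of $t$ with $\delta_t\geq j$. We have $c_j\leq d$ and $\sum c_j\leq r$. By convexity the last sum is at most $q\binom{d+1}2+\binom{s+1}2=\beta(d,r)+r$.
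\end{proof}

Let $\Psi\leq\Lambda^2V^*$ be an $m$-dimensional space of alternating forms on a vector space $V$. For $U\leq V$ let $\Psi(U)$ consist of the forms in $\Psi$ that vanish on $U\times U$. Given $\lambda>0$, we call $\Psi$ {\it $\lambda$-stable} if there is a group $\Gamma$ of semilinear bijections of $V$ preserving $\Psi$ such that
$$\dim\Psi(U)\leq\lambda\codim U\quad\text{for every $\Gamma$-invariant subspace $U$.}$$

A {\it weighted basis} is a basis $e_1,\dots,e_n$ of $V^*$ together with real weights $\alpha_1,\dots,\alpha_n\geq0$; we put $|\alpha|=\sum\alpha_i$. Monomials in the $e_i$ receive weights additively. For $x$ in $V^*$, $\Lambda^2V^*$ or $\Lambda^m\Lambda^2V^*$, let $\wt x$ be the least weight of a monomial occurring in $x$, with $\wt0=\infty$. This depends only on the filtration of $V^*$ by the subspaces $\langle e_i:\alpha_i>\tau\rangle$. Let $w$ span $\Lambda^m\Psi$. Taking a basis of $\Psi$ in echelon form, with the monomials ordered by weight, we see that
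\begin{equation}\label{integral}
\wt w=\int_0^\infty\dim\{\psi\in\Psi:\wt\psi>\tau\}\,d\tau.
\end{equation}

The next lemma is an instance of Kempf's uniqueness argument \cite{kempf}. Derksen \cite{derksen} uses that argument in a similar way for ranks of tensors.

\begin{lemma}\label{kempf}
If $\Psi$ is $\lambda$-stable, then $\wt w\leq2\lambda|\alpha|$ for every weighted basis. In particular, $\dim\Psi(U)\leq2\lambda\codim U$ for every subspace $U$.
\end{lemma}
\begin{proof}
Consider $\Theta=\wt w-2\lambda|\alpha|-\sum\alpha_i^2$. For a fixed basis, $\wt w$ is a minimum of linear functions of $\alpha$, so $\Theta$ is strictly concave and tends to $-\infty$ at infinity. Only finitely many functions of $\alpha$ arise as the basis varies. Hence $\Theta$ attains a maximum. Any two filtrations admit a common adapted basis, so the maximizing filtration is unique, and therefore $\Gamma$-invariant.

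For this filtration let $U_\tau$ be the annihilator of $\langle e_i:\alpha_i>\tau/2\rangle$. Every form of weight greater than $\tau$ vanishes on $U_\tau\times U_\tau$. By \eqref{integral},
$$\wt w\leq\lambda\int_0^\infty\codim U_\tau\,d\tau=2\lambda|\alpha|.$$
So $\Theta\leq0$ for all weighted bases. Replacing $\alpha$ by $\varepsilon\alpha$ and letting $\varepsilon\to0$ proves the first claim. For the second, give weight $1$ to a basis of the annihilator of $U$ and weight $0$ to the other basis vectors, and use \eqref{integral}.
\end{proof}

We now count dimensions, as is customary in the study of isotropic subspaces \cite{bgh}.

\begin{lemma}\label{generic}
Suppose that the field is algebraically closed and $\Psi$ is $\lambda$-stable. If $t$ is an integer with $t\geq8\lambda$ and $t\geq2+\sqrt{8m}$, then $\Psi(U)=0$ for some subspace $U$ spanned by $t$ vectors.
\end{lemma}
\begin{proof}
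Let $\Psi_h$ be the variety of forms of rank $2h>0$ in $\Psi$, and let $\psi\in\Psi_h$ have radical $R$. Differentiating the minors of size $2h+1$ shows that the tangent space of $\Psi_h$ at $\psi$ lies in $\Psi(R)$. By Lemma \ref{kempf}, $\dim\Psi_h\leq\min\{4\lambda h,m\}$.

For $j\leq h$, the totally isotropic $j$-dimensional subspaces of $V/R$ form a variety of dimension $j(2h-j)-\binom j2$. So the tuples in $V^t$ whose images span such a subspace form a set of codimension
$$(t-j)(2h-j)+\binom j2.$$
This is at least $th/2\geq4\lambda h$ if $j\leq t/2$, and at least $(j-1)^2/2\geq m$ if $t/2<j\leq t$. Letting $\psi$ range over $\Psi_h$ modulo scalars, we find that the tuples spanning a totally isotropic subspace for some form in $\Psi_h$ lie in a proper closed subset of $V^t$. Choose a tuple outside these finitely many subsets.
\end{proof}

For a finite $p$-group $A$ let $D_n(A)=\prod_{ip^j\geq n}\gamma_i(A)^{p^j}$. We have $D_2=\Phi(A)$, $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$. The sum $\mathcal L(A)=\bigoplus D_n/D_{n+1}$ is a restricted Lie algebra over $\F_p$, generated as such by its first component \cite[Chapters 11 and 12]{ddms}. Let $\m(A)=\bigoplus\m_n(A)$ be the ordinary Lie subalgebra generated by that component. From now on $\ell=r\log_2(4r)$.

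\begin{lemma}\label{zass}
Let $Z$ be a central elementary abelian subgroup of a finite $p$-group $A$, and suppose that $H=A/Z$ has rank at most $r$.
\begin{enumerate}
\item[(i)] $\m_n(H)=0$ for $n>2r$, and $\dim\m(H)\leq\ell$.
\item[(ii)] $r(Z)\leq\dim\m(A)$.
\item[(iii)] If, after extending scalars, $\m_2(H)$ is spanned by the pairwise commutators of $t$ elements of $\m_1(H)$, then $r(Z\cap D_3(A))\leq(t+1)\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $D_n(H)/D_{2n}(H)$ is elementary abelian, and therefore $\sum_{n\leq j<2n}\dim\m_j(H)\leq r$. Taking $n=r+1$ shows that $\m_j(H)=0$ for some $j\leq2r+1$, and then for all larger $j$. Summing over $n=1,2,4,\dots$ gives (i).

The kernel of $\mathcal L(A)\to\mathcal L(H)$ is the central graded ideal $I$ with components $(Z\cap D_n(A))/(Z\cap D_{n+1}(A))$. It has dimension $r(Z)$, and the $p$-th power map vanishes on it. The algebra $\mathcal L(A)$ is spanned by $\m(A)$ and iterated $p$-th powers of its elements, so its derived algebra lies in $\m(A)$. By Jacobson's formula, $x\mapsto x^{[p]}$ induces an $\F_p$-linear surjection $\mathcal L(A)\to\mathcal L(A)/\m(A)$. Its kernel contains $I$ and has dimension $\dim\m(A)$. This proves (ii).

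Since $\dim\m(A)=\dim(I\cap\m(A))+\dim\m(H)$, we also obtain $\dim I/(I\cap\m(A))\leq\ell$. Consequently
$$r(Z\cap D_3(A))\leq\ell+\sum_{n\geq3}\dim\m_n(A).$$
Extend scalars, lift the elements given in (iii) to $y_1,\dots,y_t\in\m_1(A)$, and let $Y$ be the subalgebra they generate. The Jacobi identity gives $[Y,\m(A)]=\sum[y_i,\m(A)]$. Starting from $\m_2(A)\leq Y+I$, we deduce by induction that
$$\m_{n+1}(A)=\sum_i[y_i,\m_n(A)]\leq Y\qquad(n\geq2).$$
As $I$ is central, $\dim\m_{n+1}(A)\leq t\dim\m_n(H)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a $p$-group of type $(d,r)$, and take $E$ and $Z$ as in \eqref{cover}. Put $\lambda=1+\sqrt r$ and choose a normal subgroup $H$ of $P$ maximizing
$$\log_p|P:H'D_3(H)|-\lambda\log_p|P:H|.$$
Let $|P:H|=p^k$. The maximum is nonnegative and at most $k+2r-\lambda k$, so $k\leq2\sqrt r$.

Let $V=\m_1(H)\otimes\overline{\F}_p$, and let $\Psi$ be the space of forms $f([u,v])$ on $V$, where $f$ runs over the linear functionals on $\m_2(H)\otimes\overline{\F}_p$. Then $\dim\Psi\leq r$. Let $\Gamma$ be generated by the actions of $P$ and of the Galois group of $\overline{\F}_p$. A $\Gamma$-invariant subspace $U$ comes from a normal subgroup $K$ of $P$ with $\Phi(H)\leq K\leq H$. By the choice of $H$,
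\begin{align*}
\dim\Psi(U)&=\log_p|H'D_3(H):K'D_3(H)|\\
&\leq\log_p|H'D_3(H):K'D_3(K)|\leq\lambda\codim U.
\end{align*}
So $\Psi$ is $\lambda$-stable. Let $A$ be the preimage of $H$ in $E$. Lemmas \ref{generic} and \ref{zass}(iii), with $t=\lceil8\lambda\rceil$, give $r(Z\cap D_3(A))\leq18\sqrt r\,\ell$.

We now factor out a succession of normal subgroups of $E$, keeping the same letters for images and recording how much the rank of $Z$ can drop. First we factor out $D_3(A)$, at a cost of at most $18\sqrt r\,\ell$. Choose $x_1,\dots,x_k$ generating $E$ modulo $A$, and put $R=\langle x_1,\dots,x_k\rangle$.

The subgroup $W=\Phi(A)Z$ is now elementary abelian and central in $A$, and $|W:Z|\leq p^r$. Hence $[W,E]=\prod[W,x_i]$ has order at most $p^{kr}$. Factor it out, so that $W$ becomes central in $E$.

Since $Z\leq E'$, the group $E$ has $d$ generators. Write them as $g_ia_i$ with $g_i\in R$ and $a_i\in A$, and let $N$ be the normal closure of $\langle W,a_1,\dots,a_d\rangle$. Then $E=RN$, and $N/W$ is a $d$-generator $\F_pE$-module of dimension at most $r$. Commutation is an invariant alternating map $N/W\times N/W\to W$. Lemma \ref{forms} shows that $r(N')\leq\beta(d,r)+r$. Factor out $N'$.

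Now $N$ is abelian, so $[N,E]=\prod[N,x_i]$ has order at most $p^{kr}$. After factoring it out we have $Z\leq E'=R'$. Every element of $R'$ has the form $[h_1,x_1]\cdots[h_k,x_k]$ with $h_i\in R$ \cite[Lemma 1.23]{ddms}, and $|R:Z(R)|\leq|E:W|\leq p^{k+r}$. Thus $|R'|\leq p^{k(k+r)}$. Adding up,
$$r+m(P)\leq\beta(d,r)+18\sqrt r\,\ell+3kr+k^2+2r\leq\beta(d,r)+24\sqrt r\,\ell.$$
By \eqref{reduce} this proves the upper bound.

For the examples we may assume that $d\geq2$. Let $x$ act on an $\F_p$-space $M=M_1\oplus\dots\oplus M_{d-1}$, where $M_i$ is a unipotent Jordan block of size $q+1$ if $i<s$ and of size $q$ otherwise. Then $\dim M\leq r-1$. Put
$$Z=\bigoplus_{i<j}(M_i\otimes M_j)/[M_i\otimes M_j,x].$$
The $(i,j)$ summand is dual to $\mathrm{Hom}_{\langle x\rangle}(M_i,M_j^*)$, so its dimension is $\min\{\dim M_i,\dim M_j\}$. Hence $\dim Z=\beta(d,r)-\dim M$. Let $b(u,v)$ be the image of $\sum_{i<j}u_i\otimes v_j$ in $Z$. The rule
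$$(u,z)(v,z')=(u+v,z+z'+b(u,v))$$
makes $M\times Z$ a group, on which $x$ acts by $(u,z)\mapsto(xu,z)$. Let $G$ be the semidirect product of this group with $\langle x\rangle$. Then $Z\leq G'\cap Z(G)$, and $G/Z\cong M\rtimes\langle x\rangle$ has type $(d,r)$, as required.
\end{proof}

For $d\geq3$ these examples satisfy $r(G')\geq q\binom{d-1}2\geq dr/18$.

We turn to Theorem \ref{second}, which will be deduced from statements about Lie algebras of characteristic zero. The key point is that, for a stable commutator map, the Jacobi identity leaves room for only linearly many independent triple commutators. The metric in the following proof is found by the method of Kempf and Ness \cite{kn}; compare \cite{derksen}. The idea of rescaling first and then bounding a dimension by a trace was used for design matrices in \cite{bdwy}.

\begin{proposition}\label{key}
Let $\Psi$ be a $\lambda$-stable space of alternating forms on a complex vector space $V$, with $\dim\Psi=m$. Let $S$ consist of the trilinear forms $T\in V^*\otimes\Psi$ such that
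$$T(x,y,z)+T(y,z,x)+T(z,x,y)=0.$$
Then $\dim S\leq4\lambda m$.
\end{proposition}
\begin{proof}
Fix $\mu>2\lambda$ and a Hermitian product on $V^*$ with orthonormal basis $e_1,\dots,e_n$. We claim that
$$F(g)=\log\|gw\|-\mu\log|\det g|$$
attains a minimum on the set of $g\in GL(V^*)$ of operator norm at most $1$. Write $g=u'\Delta u$, where $u,u'$ are unitary and $\Delta e_i=\exp(-\alpha_i)e_i$ with $\alpha_i\geq0$. For $u$ near a fixed unitary map $u_0$, the monomials occurring in $u_0w$ occur in $uw$ with coefficients bounded away from zero. By Lemma \ref{kempf}, applied to the basis $u_0^{-1}e_i$, one of them has weight at most $2\lambda|\alpha|$. Since the unitary group is compact, $F(g)\geq c+(\mu-2\lambda)|\alpha|$ for a constant $c$. The claim follows.

Replace $\Psi$ and $w$ by their images under a minimizing $g$. This does not change $\dim S$, and the new function $F$ is minimal at the identity. Let $\pi$ be the orthogonal projection of $V^*\otimes V^*$ onto $\Psi$. The two partial traces of $\pi$ coincide, because $\Psi$ is invariant under interchange of the factors. Denote this operator on $V^*$ by $\rho$. It is positive semidefinite, and $\tr\rho=m$. If $\Pi$ is the orthogonal projection onto the line spanned by a unit vector $e$, then
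$$0\leq\frac{d}{d\tau}F(\exp(-\tau\Pi))\Big|_{\tau=0}
=\mu-\tr\big(\pi(\Pi\otimes1+1\otimes\Pi)\big)=\mu-2\langle\rho e,e\rangle.$$
So the eigenvalues of $\rho$ are at most $\mu/2$, and $\tr\rho^2\leq\mu m/2$.

Let $\sigma$ be the cyclic permutation of tensor factors taking $V^*\otimes\Psi$ to $\Psi\otimes V^*$. For a unit vector $T\in S$, the equation $T+\sigma T+\sigma^{-1}T=0$ gives $\mathrm{Re}\langle T,\sigma T\rangle=-1/2$. Since $\sigma T$ is a unit vector in $\Psi\otimes V^*$, we have $\|(\pi\otimes1)T\|^2\geq1/4$. Extend an orthonormal basis of $S$ to one of $V^*\otimes\Psi$ and sum $\|(\pi\otimes1)T\|^2$ over it. This yields
$$\tfrac14\dim S\leq\tr\big((\pi\otimes1)(1\otimes\pi)\big)=\tr\rho^2\leq\mu m/2.$$
It remains to let $\mu$ tend to $2\lambda$.
\end{proof}

A {\it cocycle} on a Lie algebra is an alternating bilinear form $\omega$ with $\omega(x,[y,z])+\omega(y,[z,x])+\omega(z,[x,y])=0$. An ideal is {\it characteristic} if it is invariant under all derivations. We write $H'$ for $[H,H]$.

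\begin{lemma}\label{ideal}
Let $\g$ be a Lie algebra over a field of characteristic zero, and let $\lambda>0$. Then $\g$ has a characteristic ideal $H$ such that $\lambda\dim\g/H\leq\dim\g'/H'$ and the restrictions to $H\times H'$ of the cocycles of $\g$ form a space of dimension at most $4\lambda\dim H'$.
\end{lemma}
\begin{proof}
Choose a characteristic ideal $H$ for which $\dim\g'/H'-\lambda\dim\g/H$ is maximal. Comparison with $\g$ gives the first assertion. A characteristic ideal $K$ of $H$ is characteristic in $\g$, so $\dim H'/K'\leq\lambda\dim H/K$.

The algebra $H$ arises by extension of scalars from an algebra $H_0$ over a finitely generated field $F_0$, which we embed in $\CC$. Characteristic ideals of $H_0$ extend to characteristic ideals of $H$, so they satisfy the same inequality. Put $V=H_0\otimes\CC$ and let $\Psi$ consist of the forms $f([x,y])$ with $f\in V^*$. Then $\dim\Psi=\dim H'$. Let $\Gamma$ be generated by $\mathrm{Aut}(\CC/F_0)$ and the exponentials of the derivations of $V$. A $\Gamma$-invariant subspace has the form $U=K_0\otimes\CC$ for a characteristic ideal $K_0$ of $H_0$, and $\dim\Psi(U)=\dim H_0'/K_0'$. Thus $\Psi$ is $\lambda$-stable.

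For a cocycle $\omega$ on $V$, the trilinear form $\omega(x,[y,z])$ lies in the space $S$ of Proposition \ref{key} and determines $\omega$ on $V\times V'$. So these restrictions form a space of dimension at most $4\lambda\dim H'$. This dimension is unaffected by extension of scalars, and the lemma follows.
\end{proof}

To apply Lemma \ref{ideal} we need to control dimensions. By a {\it section} of a nilpotent Lie algebra $L$ we mean a quotient $X=I/J$ of ideals of $L$. Let $\nu(X)$ be the maximum of $\dim N/N'$ over the $L$-invariant subspaces $N$ of $X$. Equivalently, it is the largest dimension of an abelian section lying between $J$ and $I$. The first paragraph of the next proof is an argument of Thompson \cite{thompson}.

\begin{lemma}\label{dimension}
There is an absolute constant $C_0$ such that $\dim L\leq C_0\nu(L)$ for every nilpotent Lie algebra $L$ of characteristic zero.
\end{lemma}
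\begin{proof}
Let $X$ be a section, and let $N\leq X$ be a minimal $L$-invariant subspace with $\dim N/N'=\nu(X)$. We show that $N$ has class at most two. Otherwise, take a nonzero functional $f$ on $[N,N']$ that vanishes on $[L,[N,N']]$, and consider the pairing $f([x,y])$ on $N\times N'$. Its left kernel $K$ is a proper $L$-invariant subspace of $N$. Its right kernel has codimension $\dim N/K$ in $N'$ and contains $K'$ by the Jacobi identity. So $\dim K/K'\geq\dim N/N'$, a contradiction. In particular $\nu(X)\leq\dim N\leq2\nu(X)$.

Let $\nu=\nu(X)>0$. It suffices to find a section $Y$ with
$$\nu(Y)\leq15\nu/16\quad\text{and}\quad\dim X-\dim Y\leq2057\nu,$$
for then $\dim X\leq16\cdot2057\,\nu$ by induction on $\nu$.

Put $X_0=0$, and let $X_{i+1}/X_i$ be chosen in $X/X_i$ as $N$ was chosen in $X$. Then $A=X_{16}$ has dimension $a\leq32\nu$ and derived length at most $32$. If $\nu(X/A)\leq\nu/2$, take $Y=X/A$. Otherwise each of the sixteen factors has dimension at least $\nu/2$, and $a\geq8\nu$.

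Apply Lemma \ref{ideal} with $\lambda=8$ to the semidirect product $\g=A\ltimes A^*$ defined by the coadjoint action. The resulting ideal $H$ has codimension at most $a/4$. Let $A_0=A\cap H$, and let $A_1\leq A$ be the annihilator of $A^*\cap H$. Both are $L$-invariant, since $L$ acts on $\g$ by derivations. Also $\dim A/A_0\leq a/4$ and $\dim A_1\leq a/4$. Hence the section $B=(A_0'+A_1)/A_1$ has dimension at least $a/2-\nu\geq3\nu$.

Each $x\in X$ induces a derivation of $\g$ which is skew for the invariant symmetric form pairing $A$ with $A^*$. Therefore
$$\omega_x\big((u,f),(v,g)\big)=f([x,v])-g([x,u])$$
is a cocycle on $\g$. If $\omega_x$ vanishes on $H\times H'$, then $[x,A_0']\leq A_1$. By Lemma \ref{ideal}, the centralizer $D$ of $B$ in $X/A_1$ has codimension at most $64a$.

The section $Z=B\cap D$ is abelian, so $\dim Z\leq\nu$ and $\dim B/Z\geq2\nu$. In view of the derived length of $B$, we have $\nu(B/Z)\geq\nu/16$. Since $(B+D)/Z$ is the direct product of $B/Z$ and $Y=D/Z$, it follows that $\nu(Y)\leq15\nu/16$. Finally, $\dim X-\dim Y\leq a/4+64a+\nu\leq2057\nu$.
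\end{proof}

\begin{proposition}\label{lie}
There is an absolute constant $C_1$ with the following property. If $L$ is a nilpotent Lie algebra of characteristic zero and $\nu(L)\leq r$, then the space of cocycles of $L$ has dimension at most $r^2/2+C_1r$.
\end{proposition}
\begin{proof}
Assume that $L\neq0$ and put $d=\dim L/L'$. Take $H$ as in Lemma \ref{ideal} with $\lambda=1+2C_0$, and let $k=\dim L/H$. Then $\lambda k\leq\dim L'/H'\leq k+r-d$. Together with Lemma \ref{dimension} this gives $k\dim L\leq r(r-d)/2$.

Let $X$ be a vector space complement to $H$, and let $R$ be the subalgebra generated by $X$. The cocycles vanishing on $X\times L$ and on $H\times H'$ form a subspace of codimension at most
$$(k+4\lambda)\dim L\leq r(r-d)/2+4\lambda C_0r.$$
The radical of such a cocycle is a subalgebra, so it contains $R+H'$. By the cocycle identity, the induced form on $M=L/(R+H')$ is $R$-invariant. As $L=R+H$, we have $\dim M\leq r$ and $L'\leq[R,L]+H'$. So $M/[R,M]$ is a quotient of $L/L'$. Since $R$ acts nilpotently, $M$ is a $d$-generator $R$-module. By Lemma \ref{forms} our subspace has dimension at most $\beta(d,r)+r\leq(d+1)r/2$. The sum of the two estimates is $r(r+1)/2+4\lambda C_0r$.
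\end{proof}

It remains to return to groups. We use the Lazard correspondence between finite groups of exponent $p$ and Lie algebras over $\F_p$, both of class less than $p$ \cite[Chapter 10]{khukhro}. It matches subgroups with subalgebras and normal subgroups with ideals, and it respects centers and derived subgroups.

\begin{proof}[Proof of Theorem \ref{second}]
Fix $r$, and consider the following assertion about a field: every nilpotent Lie algebra $L$ over it with $\dim L\leq\ell$ and $\nu(L)\leq r$ has dimension at most $C_0r$, and its space of cocycles has dimension at most $r^2/2+C_1r$. Written in terms of structure constants, this is a first-order sentence in the language of fields. By Lemma \ref{dimension} and Proposition \ref{lie} it holds in all fields of characteristic zero. By the compactness theorem there is $p_0(r)\geq2r+1$ such that it holds in $\F_p$ for all $p>p_0(r)$.

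Let $P$ be a $p$-group of type $(d,r)$ with $p>p_0(r)$, and take $E$ and $Z$ as in \eqref{cover}. In a group of exponent $p$ we have $D_n=\gamma_n$. So by Lemma \ref{zass}(i), $P/P^p$ has order at most $p^\ell$ and class at most $2r$, and $E/E^p$ has class at most $2r+1<p$. Let $L$ and $\mathfrak e$ be the Lie algebras of these two groups. Then $\nu(L)\leq r$, and $\mathfrak e$ is a $d$-generator central extension of $L$.

We have $\m_n(E)=0$ for $n>2r+1$, while $E^p\leq D_p(E)$. Hence Lemma \ref{zass}(ii) gives
$$m(P)\leq\dim\m(E)\leq\log_p|E:E^p|\leq d+\dim\mathfrak e'.$$
If $x_1,\dots,x_d$ generate $\mathfrak e$, then $\mathfrak e'=\sum[x_i,\mathfrak e]$, so $\dim\mathfrak e'\leq d\dim L\leq C_0dr$. Moreover, $f\mapsto f([x,y])$ embeds the dual of $\mathfrak e'$ in the space of cocycles of $L$, so $\dim\mathfrak e'\leq r^2/2+C_1r$. The upper bounds now follow from \eqref{reduce} and the remark preceding it.

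For the examples let $n=r-1\geq4$, and regard $V=\F_{p^n}$ as a vector space over $\F_p$. Define $b:\Lambda^2V\to V$ by $b(y\wedge z)=yz^p-y^pz$. On the graded space $\g=V\oplus\Lambda^2V\oplus V^3$, with components of degrees $1,2,3$, define an alternating graded product by $[x,y]=x\wedge y$ and
$$[x,\xi]=\big(x\,b(\xi),\ x^p\,b(\xi),\ x^{p^2}b(\xi)-x\,b(\xi)^p\big)$$
for $x,y\in V$ and $\xi\in\Lambda^2V$. Let $\Delta_{ijk}$ be the determinant whose rows are the $p^i$-th, $p^j$-th and $p^k$-th powers of $(x,y,z)$. The cyclic sum of $[x,[y,z]]$ is $(\Delta_{001},\Delta_{101},\Delta_{201}-\Delta_{012})=0$. So $\g$ is a Lie algebra of class at most three.

We check that the elements $[x,\xi]$ span $V^3$. Let $\Tr$ be the trace from $V$ to $\F_p$. The identity
$$\Tr\big(u\,b(y\wedge z)\big)=\Tr\big(z^p(uy-u^py^{p^2})\big)$$
shows that no nonzero functional vanishes on the image of $b$, so $b$ is onto. Suppose that the functional $\sum\Tr(c_iv_i)$ on $V^3$ vanishes on all $[x,\xi]$. Then
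$$c_1x+c_2x^p+c_3x^{p^2}-(c_3x)^{p^{n-1}}=0\quad\text{for all }x\in V.$$
As $n\geq4$, the four exponents are distinct and less than $p^n$, so all $c_i$ vanish. Thus $\g'=\Lambda^2V\oplus V^3$, which is abelian of dimension
$$\binom n2+3n=\frac{r(r+3)}2-2.$$

The center of $\g$ contains $\ker b\oplus V^3$. The quotient by this ideal is $V\oplus V$ with the product given by $b$. Let $K$ be a subalgebra of the quotient, and let its projection to the first summand have dimension $j$. For $x\neq0$ the kernel of $y\mapsto b(x\wedge y)$ is $\F_px$, so $\dim K'\geq j-1$. Since $\dim K\leq j+n$, the algebra $K$ can be generated by $n+1=r$ elements. For $p\geq5$ the group $G$ corresponding to $\g$ therefore satisfies $r(G/Z(G))\leq r$ and $r(G')=r(r+3)/2-2$.
\end{proof}

\end{document}
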